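# The rescaled Lévy transformation is Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubins and Smorodinsky showed in 1992 that a modified, discrete Lévy transformation is a Bernoulli shift. For Brownian motion, exactness was obtained only recently, by Ling. We prove a Bernoulli theorem in continuous time: the Lévy transformation followed by a Brownian scaling of any ratio $x\neq1$, however close to $1$, has a Bernoulli natural extension. The proof rests on two results. The first $n$ Lévy iterates jointly forget the path before time $e^{-Cn}$. Also, in Ornstein's very weak Bernoulli condition one may insert a gap which is an arbitrarily large multiple of the block length. The case $x=1$ is left open.

## 1 Introduction

Let $\beta$ be the canonical Brownian motion on the Wiener space, with filtration $(\mathcal F_t)$. The Lévy transformation and the scalings,
$$
(\mathbf T\beta)_t=\int_0^t\operatorname{sign}(\beta_s)\,d\beta_s,\qquad (\Theta_x\beta)_t=x^{-1}\beta_{x^2t},\quad x>0,
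$$
preserve the Wiener measure and commute.

The ergodicity of $\mathbf T$ was listed as an open question by Revuz and Yor [14]. Malric [7] proved that almost every orbit is dense. Prokaj [12, 13] reduced mixing and exactness to a property of the small values of $(\mathbf T^n\beta)_1$, and Ling [6] has verified this property. So $\mathbf T$ is exact.

Exactness does not identify a system up to isomorphism. It gives the Kolmogorov property of the natural extension, and even very natural Kolmogorov systems can fail to be Bernoulli, see Kalikow [4]. For the random walk, Dubins and Smorodinsky [2] did obtain the Bernoulli property, after modifying the transformation by a contraction of time. Their argument uses that each iteration removes steps from the walk, which has no counterpart for Brownian motion.

Recall that the natural extension of a measure-preserving map $S$ is the shift on the stationary sequence $(\omega_k)_{k\in\mathbb Z}$ with $\omega_{k+1}=S\omega_k$. We call $S$ *Bernoulli* if this is isomorphic to the shift on an i.i.d. sequence.

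**Theorem 1.** *For every $x>0$ with $x\ne1$, the transformation $\Theta_x\mathbf T$ is Bernoulli, with infinite entropy.*

Powers of Bernoulli shifts are Bernoulli, and Bernoulli shifts of infinite entropy are mutually isomorphic [9]. Hence all the maps $\Theta_x\mathbf T^n$, with $n\geq1$ and $x\neq1$, have the same natural extension up to isomorphism.

We were not able to include $x=1$. Whether $\mathbf T$ itself is Bernoulli remains open, and Theorem 1 neither uses nor implies Ling's theorem.

To see the difficulty, take $x>1$. A block of $n$ consecutive observations of the orbit of $\Theta_x\mathbf T$ involves $n$ iterations of $\mathbf T$. The scaling shrinks the remote past by a factor $x$ at each step. On the other hand, the coefficient of $\mathbf T$ is discontinuous, and every iteration may enlarge a perturbation. Working with the inverse branches of $\mathbf T$, we show in Theorem 5 that this growth is at most exponential. When $x$ is near $1$, our bound on the growth is far larger than the gain from the scaling. Theorem 2 shows that the two exponential rates need not be compared at all.

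Section 2 states the intermediate results, and Section 3 contains the proofs.

## 2 Results and tools

We write $\mathcal L(Y\mid\mathcal G)$ for a conditional law and $\mathcal W$ for the Kantorovich distance between laws on a Polish metric space. Besides the triangle inequality we use its convexity:
$$
\mathcal W(\mathbf E\mu,\mathbf E\nu)\le \mathbf E\,\mathcal W(\mu,\nu)\quad\text{for random laws }\mu,\nu. \tag{1}
$$

### 2.1 Stationary sequences

Let $X=(X_k)_{k\in\mathbb Z}$ be stationary with finitely many values. The distance between two words of the same length is the number of places where they differ. Put
$$
\delta(n,g)=\frac1n\,\mathbf E\,\mathcal W\Big(\mathcal L(X_1,\dots,X_n\mid X_k,\,k\le -g),\ \mathcal L(X_1,\dots,X_n)\Big).
$$
By (1), this is nonincreasing in the gap $g$. The sequence is *very weak Bernoulli* if $\inf_n\delta(n,0)=0$. We use the following classical facts, see [9, 10, 11].

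* $X$ is very weak Bernoulli if and only if its shift is isomorphic to a Bernoulli shift. In particular, the property is preserved by time reversal.
* An automorphism generated by an increasing sequence of Bernoulli factors is Bernoulli, possibly with infinite entropy.

**Theorem 2.** *$X$ is very weak Bernoulli if and only if*
$$
\inf_{C\in\mathbb N}\ \liminf_{n\to\infty}\ \delta(n,Cn)=0. \tag{2}
$$

Condition (2) allows us to couple only a small proportion of the coordinates. We repeat the coupling in the remaining holes, with much shorter blocks. This use of well separated scales is in the spirit of Rudolph's nesting technique [15]. The passage between scales relies on Marton's transportation inequality [8]. A related phenomenon in smooth dynamics is the theorem of Dolgopyat, Kanigowski and Rodriguez Hertz [1] that exponential mixing, at any rate, implies the Bernoulli property.

### 2.2 Integral-type transformations

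Following [12], an integral-type transformation of the $d$-dimensional Wiener space is a map $T\beta=\int_0^\cdot h(s,\beta)\,d\beta_s$, where $h$ is progressive and takes values in the orthogonal matrices. Each iterate $\beta^{(k)}=T^k\beta$ is an $(\mathcal F_t)$-Brownian motion.

Let $\|w\|=\sup_{s\le1}|w_s|$. On $(n+1)$-tuples of paths, restricted to $[0,1]$, we use the metric
$$
\sum_{k=0}^n\|w_k-w_k'\|^{1/2}. \tag{3}
$$
The influence of the path before time $t$ on the first iterates is measured by
$$
\kappa_n(t)=\mathbf E\,\mathcal W\Big(\mathcal L(\beta^{(0)},\dots,\beta^{(n)}\mid\mathcal F_t),\ \mathcal L(\beta^{(0)},\dots,\beta^{(n)})\Big).
$$

**Definition 3.** $T$ is *exponentially stable* if there are $A<\infty$ and $\alpha>0$ such that $\kappa_n(t)\le A^{n+1}t^\alpha$ for all $n\ge0$ and $t\in(0,1]$.

**Theorem 4.** *Let $T$ be an exponentially stable integral-type transformation commuting with the scalings. Then $\Theta_xT$ is Bernoulli for every $x>0$ with $x\ne1$.*

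No relation between $A$, $\alpha$ and $x$ is required.

### 2.3 Lévy transformation

**Theorem 5.** *The Lévy transformation is exponentially stable: there is an absolute constant $A$ such that $\kappa_n(t)\le A^{n+1}t^{1/4}$.*

Instead of starting from two nearby paths and applying $\mathbf T$, we couple the last iterates and work backwards.

For a continuous path $w$ with $w_0=0$, give independent fair signs to the excursions of $w_t-\min_{s\le t}w_s$. Let $K(w,\cdot)$ be the law of the resulting path. By Skorokhod's lemma and the independence of the excursion signs [14],
$$
\mathcal L(\beta\mid\mathbf T\beta)=K(\mathbf T\beta,\cdot).
$$
Thus $\beta^{(n)},\beta^{(n-1)},\dots,\beta^{(0)}$ is a Markov chain with kernel $K$. Let $K_n(w,\cdot)$ be the law of the first $n+1$ states of this chain started from $w$, and set
$$
\rho_n(w,w')=\mathcal W\big(K_n(w,\cdot),K_n(w',\cdot)\big).
$$
Then $\rho_n$ is a pseudometric, and $\rho_0(w,w')=\|w-w'\|^{1/2}$.

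We estimate $\rho_n$ for perturbations localized in time. Let $W,W'$ be Brownian motions starting from $0$ in a common filtration, and let $\sigma\le\tau$ be finite stopping times. We say that $W$ and $W'$ *differ only on $[\sigma,\tau]$* if $W-W'$ is constant on $[0,\sigma]$ and on $[\tau,\infty)$.

**Proposition 6.** *There is an absolute constant $a\geq1$ such that, whenever $W$ and $W'$ differ only on $[\sigma,\tau]$,*
$$
\mathbf E\,\rho_n(W,W')\le a^{n+1}\,\mathbf E(\tau-\sigma)^{1/4},\qquad n\ge0 .
$$

The reason is that one backward step turns one exceptional interval into two, of comparable size in the sense of this fractional moment.

## 3 Proofs

### 3.1 General results

Here $I(\cdot\,;\cdot)$ denotes mutual information and $H$ denotes entropy, with natural logarithms.

**Lemma 7.** *Let $Y=(Y_1,\dots,Y_M)$ be random words of fixed lengths over a finite alphabet, and let $\mathcal G$ be a $\sigma$-field.*

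(i) *For any deterministic laws $\nu_1,\dots,\nu_M$,*
$$
\mathbf E\,\mathcal W\Big(\mathcal L(Y\mid\mathcal G),\bigotimes_i\nu_i\Big)\le\sum_{i=1}^M\mathbf E\,\mathcal W\big(\mathcal L(Y_i\mid\mathcal G,Y_1,\dots,Y_{i-1}),\nu_i\big).
$$

(ii) *If all the words have length $n$, then for any deterministic law $\nu$,*
$$
\mathbf E\,\mathcal W\big(\mathcal L(Y\mid\mathcal G),\nu^{\otimes M}\big)\le\mathcal W\big(\mathcal L(Y),\nu^{\otimes M}\big)+n\sqrt{M\,I(Y;\mathcal G)} .
$$

*Proof.* (i) Given $\mathcal G,Y_1,\dots,Y_{i-1}$, couple $Y_i$ optimally with a word $Y_i'$ of law $\nu_i$, using fresh randomness for each $i$. Then $Y_i'$ has law $\nu_i$ given $\mathcal G$ and all the previous pairs $(Y_j,Y_j')$. So $Y'$ has the product law given $\mathcal G$, and its expected distance from $Y$ is the right-hand side.

(ii) Couple $Y$ optimally with $Y'$ of law $\nu^{\otimes M}$, making $Y'$ conditionally independent of $\mathcal G$ given $Y$. Then $I(Y';\mathcal G)\le I(Y;\mathcal G)$, and
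$$
\mathbf E\,\mathcal W\big(\mathcal L(Y\mid\mathcal G),\mathcal L(Y'\mid\mathcal G)\big)\le\mathcal W\big(\mathcal L(Y),\nu^{\otimes M}\big).
$$
By (i), Pinsker's inequality and Jensen's inequality,
$$
\mathbf E\,\mathcal W\big(\mathcal L(Y'\mid\mathcal G),\nu^{\otimes M}\big)\le n\sum_{i=1}^M\sqrt{I(Y_i';\mathcal G,Y_1',\dots,Y_{i-1}')} .
$$
Since the $Y_i'$ are independent, the mutual informations on the right add up to $I(Y';\mathcal G)$. The Cauchy–Schwarz inequality finishes the proof. ∎

### 3.2 Proof of Theorem 2

*Necessity.* Apply Lemma 7(i) to $k$ consecutive words of length $n$. Given the past, their joint law is within expected distance $kn\,\delta(n,0)$ of the product of their marginals. By (1), so is their unconditional law. Hence $\delta(kn,g)\le\delta(kn,0)\le2\delta(n,0)$ for all $k$ and $g$. So a very weak Bernoulli sequence satisfies (2).

*Sufficiency.* Fix $\varepsilon>0$. By (2) there is an integer $C\ge2$ such that
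$$
\delta\big(n,(C-1)n\big)<\varepsilon \tag{4}
$$
for infinitely many $n$. Take $J$ with $(1-\frac1{2C})^J<\varepsilon$.

The numbers $h_n=H(X_1,\dots,X_n)/n$ decrease to the entropy $h$ of the sequence. So we can choose successively $n_1,\dots,n_{J+1}$ satisfying (4) and
$$
n_{j+1}\ge Cn_j,\qquad n_j\,(h_{n_{j+1}}-h)\le(\varepsilon/J)^2,\qquad 1\le j\le J. \tag{5}
$$
Put $N=n_{J+1}$. We show that $\delta(N,0)\le5\varepsilon$.

**The blocks.** We define sets $V_j$ by downward induction, so that $V_j$ is a disjoint union of integer intervals of length at least $n_j$. Start with $V_{J+1}=[1,N]$.

Given $V_{j+1}$, cut each of its intervals into pieces with lengths in $[Cn_j,2Cn_j)$. Call the last $n_j$ points of each piece a *$j$-block*. Let $U_j$ be the union of the $j$-blocks, let $M_j$ be their number, and put $V_j=V_{j+1}\setminus U_j$.

We have $|V_j|\le(1-\frac1{2C})|V_{j+1}|$. Therefore $U=U_1\cup\dots\cup U_J$ covers all but at most $\varepsilon N$ points of $[1,N]$.

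Let $\nu_j$ be the law under which the words on the $j$-blocks are independent, each distributed as $(X_1,\dots,X_{n_j})$. Each $j$-block is immediately preceded by at least $(C-1)n_j$ points outside $U_j$. So (1), (4) and Lemma 7(i) give
$$
\mathcal W\big(\mathcal L(X_{U_j}),\nu_j\big)\le\varepsilon|U_j|. \tag{6}
$$

**Conditioning on the longer blocks.** Let $\mathcal P=\sigma(X_k,\,k\le0)$ and
$$
\mathcal G_j=\mathcal P\vee\sigma(X_{U_{j+1}},\dots,X_{U_J}).
$$
Write $V=V_{j+1}$ and $V^c=[1,N]\setminus V=U_{j+1}\cup\dots\cup U_J$. Both sets are disjoint unions of intervals of length at least $n_{j+1}$. By subadditivity of entropy, $H(X_V)+H(X_{V^c})\le Nh_{n_{j+1}}$. Also $H(X_1,\dots,X_N\mid\mathcal P)=Nh$. Since $U_j\subset V$,
$$
\begin{aligned}
I(X_{U_j};\mathcal G_j)\le I(X_V;\mathcal G_j)
&=H(X_V)+H(X_{V^c}\mid\mathcal P)-H(X_1,\dots,X_N\mid\mathcal P)\\
&\le N(h_{n_{j+1}}-h).
\end{aligned}
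$$
As $n_jM_j\le N$, Lemma 7(ii) together with (5) and (6) yields
$$
\mathbf E\,\mathcal W\big(\mathcal L(X_{U_j}\mid\mathcal G_j),\nu_j\big)
\le\varepsilon|U_j|+N\sqrt{n_j(h_{n_{j+1}}-h)}
\le\varepsilon|U_j|+\frac{\varepsilon N}J .
$$

**Conclusion.** Apply Lemma 7(i) to $X_{U_J},X_{U_{J-1}},\dots,X_{U_1}$, in this order. We get
$$
\mathbf E\,\mathcal W\Big(\mathcal L(X_U\mid\mathcal P),\bigotimes_j\nu_j\Big)\le2\varepsilon N .
$$
By (1), the same bound holds for $\mathcal L(X_U)$. Any coupling of the coordinates in $U$ extends to all of $[1,N]$ at an additional cost of at most $\varepsilon N$. Hence $\delta(N,0)\le5\varepsilon$. ∎

### 3.3 Proof of Theorem 4

Let $S=\Theta_xT$, so that $S^k\beta=\Theta_{x^k}\beta^{(k)}$. Consider an observable
$$
f(\beta)=\big(\mathbf 1\{\beta^{i_j}_{t_j}\le q_j\}\big)_{j=1}^p,
$$
where the $i_j$ are coordinate indices and the $t_j>0$ and $q_j$ are rational. The sequences $(f(\omega_k))_{k\in\mathbb Z}$, along an increasing sequence of such observables, generate the natural extension. It is therefore enough to show that each of them, or its time reversal, satisfies (2).

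Fix $f$, and take $b\ge1$ with all $t_j\in[b^{-1},b]$. Put $X_k=f(S^k\beta)$ for $k\geq0$, and $y=\max(x,1/x)>1$. The variable $X_k$ is determined by the values of $\beta^{(k)}$ at $p$ times in $[b^{-1}x^{2k},bx^{2k}]$.

Let $D=\{l,\dots,l+n-1\}$. Let $D'$ be a finite set of nonnegative integers at distance at least $g$ from $D$, lying to the left of $D$ if $x>1$ and to the right of $D$ if $x<1$. Set
$$
u=b\max_{k\in D}x^{2k},\qquad t=y^{-2g}.
$$
The times used by $X_D$ lie in $[b^{-2}y^{-2n}u,\,u]$. Those used by $X_{D'}$ are at most $tu$, so $X_{D'}$ is $\mathcal F_{tu}$-measurable.

The process $\gamma=\Theta_{\sqrt u}\beta^{(l)}$ is a Brownian motion in the filtration $(\mathcal F_{us})_{s\geq0}$. Its conditional law given $\mathcal F_{tu}$ is thus its conditional law given its own path up to time $t$. Let $\mu$ be the conditional law of $(\gamma,T\gamma,\dots,T^n\gamma)$ given $\mathcal F_{tu}$, and let $\bar\mu$ be its unconditional law. Then $\mathbf E\,\mathcal W(\mu,\bar\mu)=\kappa_n(t)$.

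For $0\le k<n$, the symbol $X_{l+k}$ compares $p$ values of $T^k\gamma$, taken at times in $[b^{-2}y^{-2n},1]$, with fixed thresholds. Under $\bar\mu$, each of these Gaussian values is within $r$ of its threshold with probability at most $rby^n$.

In an optimal coupling of $\mu$ and $\bar\mu$, the probability that some pair of corresponding paths is more than $r$ apart is at most $r^{-1/2}\mathcal W(\mu,\bar\mu)$. Outside this event, corresponding symbols agree unless one of the values just mentioned is within $r$ of its threshold. Taking $r=y^{-2n}$ and using (1), we obtain
$$
\frac1n\,\mathbf E\,\mathcal W\big(\mathcal L(X_D\mid X_{D'}),\mathcal L(X_D)\big)\le y^nA^{n+1}y^{-2\alpha g}+pb\,y^{-n}.
$$

The right-hand side does not depend on $l$ or $D'$. By stationarity and martingale convergence, it bounds $\delta(n,g)$ for the sequence itself if $x>1$, and for its time reversal if $x<1$. Choose an integer $C$ with $y^{2\alpha C}>Ay$. With $g=Cn$ the bound tends to zero, which is (2). ∎

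### 3.4 First results for the Lévy transformation

Attaching signs to the starting times of excursions is the usual way to couple solutions of Tanaka's equation, see Warren [16] and Le Jan and Raimond [5]. We need it for two different driving motions.

Let $W,W'$ be Brownian motions starting from $0$ in a filtration $(\mathcal A_t)$, and let $z\in\mathbb R$. Consider the reflected processes
$$
R_t=W_t+\max\Big(|z|,-\min_{s\le t}W_s\Big),\qquad R_t'=W_t'-\min_{s\le t}W_s' .
$$
The times at which $R$ or $R'$ begins an excursion from $0$ form a countable set. Given $\mathcal A_\infty$, attach independent fair signs to these times. Multiply each excursion of $R$ and of $R'$ by the sign of its starting time. If $z\ne0$, multiply $R$ by $\operatorname{sign}(z)$ until its first zero. Denote the resulting continuous processes by $z+V$ and $V'$.

**Lemma 8.** *The processes $W,W',V,V'$ are Brownian motions in a common filtration containing $(\mathcal A_t)$, and*
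$$
W=\int\operatorname{sign}(z+V)\,dV,\qquad W'=\int\operatorname{sign}(V')\,dV' .
$$
*If $z=0$, the conditional laws of $V$ and $V'$ given $(W,W')$ are $K(W,\cdot)$ and $K(W',\cdot)$.*

*Proof.* The last statement holds by construction.

Let $\mathcal B_s=\mathcal A_s\vee\sigma(V_r,V_r':r\le s)$. Given $\mathcal A_\infty$, the law of $(V,V')$ on $[0,s]$ depends only on $(R,R')$ on $[0,s]$. So $\mathcal B_s$ and $\mathcal A_\infty$ are conditionally independent given $\mathcal A_s$. Consequently, every $(\mathcal A_t)$-martingale is a $(\mathcal B_t)$-martingale.

Let $s<t$, and let $d_s$ be the first zero of $R$ in $[s,\infty)$. The signs attached to times in $[s,\infty)$ are still fair given $\mathcal A_\infty\vee\mathcal B_s$. Hence
$$
\mathbf E(z+V_t\mid\mathcal A_\infty\vee\mathcal B_s)=\operatorname{sign}(z+V_s)\,R_{t\wedge d_s}.
$$
Since $R_{t\wedge d_s}=R_s+W_{t\wedge d_s}-W_s$, it follows that $V$ is a martingale. The process $(z+V_t)^2-t=R_t^2-t$ is a martingale as well. By Lévy's characterization $V$ is a Brownian motion, and the same argument applies to $V'$.

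Finally, $W$ is the martingale part of $R=|z+V|$. By Tanaka's formula this martingale part is also $\int\operatorname{sign}(z+V)\,dV$. The identity for $W'$ follows in the same way. ∎

We use two standard estimates. If $\eta_m$ is the time a Brownian motion needs to descend by $m\ge0$, then $\eta_m$ has the law of $m^2/Z^2$ with $Z$ standard normal. Thus
$$
\mathbf E\,\eta_m^{1/4}=c_1m^{1/2},\qquad c_1=\mathbf E|Z|^{-1/2}<\infty. \tag{7}
$$
If $O$ is the sum of the oscillations of $W$ and $W'$ between stopping times $\sigma\le\tau$, the Burkholder–Davis–Gundy inequality gives an absolute constant $c_2$ with
$$
\mathbf E\,O^{1/2}\le c_2\,\mathbf E(\tau-\sigma)^{1/4}. \tag{8}
$$

**Lemma 9.** *Let $z=0$ and suppose that $W,W'$ differ only on $[\sigma,\tau]$. In the filtration of Lemma 8 there are finite stopping times $\sigma^*\le\tau^*$ and a Brownian motion $V''$ such that*

(a) *$V$ and $V''$ differ only on $[\sigma,\tau]$;*

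(b) *$V''$ and $V'$ differ only on $[\sigma^*,\tau^*]$;*

(c) $\mathbf E(\tau^*-\sigma^*)^{1/4}\le2c_1c_2\,\mathbf E(\tau-\sigma)^{1/4}$.

*Proof.* Put
$$
\zeta=\inf\{t\ge\sigma:R_t\wedge R_t'=0\},\qquad\sigma^*=\zeta\vee\tau,\qquad m=R_{\sigma^*}\vee R'_{\sigma^*},
$$
$$
\tau^*=\inf\{t\ge\sigma^*:W_t-W_{\sigma^*}=-m\}.
$$
We claim that $V-V'$ is constant on each of $[0,\sigma]$, $[\tau,\sigma^*]$ and $[\tau^*,\infty)$.

On $[0,\sigma]$ we have $R=R'$, and hence $V=V'$.

If $\sigma^*>\tau$, then $R$ and $R'$ are positive on $[\sigma,\sigma^*)$. Their current excursions began at the same time, before $\sigma$, so they carry the same sign. On $[\tau,\sigma^*]$ they also have the same increments.

After $\sigma^*$, the two reflected processes are driven by the same increments, and they start at heights at most $m$. So both vanish at $\tau^*$ and they coincide afterwards. Therefore $V=V'$ on $[\tau^*,\infty)$. This proves the claim.

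Now define
$$
V''=\int\mathbf 1_{(\sigma,\tau]}\,dV'+\int\big(1-\mathbf 1_{(\sigma,\tau]}\big)\,dV .
$$
By Lévy's characterization this is a Brownian motion. Property (a) is clear, and (b) follows from the claim.

For (c), note that $|W-W'|\le O$ at all times, so $|R-R'|\le2O$. If $\zeta\ge\tau$, one of $R,R'$ vanishes at $\sigma^*$. If $\zeta<\tau$, one of them vanishes somewhere in $[\sigma,\tau]$, and so it is at most $O$ at $\sigma^*=\tau$. In both cases $m\le3O$. The strong Markov property at $\sigma^*$, with (7) and (8), gives
$$
\mathbf E(\tau^*-\sigma^*)^{1/4}=c_1\,\mathbf E\,m^{1/2}\le\sqrt3\,c_1c_2\,\mathbf E(\tau-\sigma)^{1/4}. \qquad∎
$$

*Proof of Proposition 6.* Let $a=1+c_2+2c_1c_2$. We use induction on $n$, simultaneously for all pairs $W,W'$ on all filtered spaces. Write $e=\mathbf E(\tau-\sigma)^{1/4}$. For $n=0$, (8) gives $\mathbf E\rho_0(W,W')\le c_2e$.

For the induction step, observe that
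$$
K_{n+1}(w,\cdot)=\int\delta_w\otimes K_n(v,\cdot)\,K(w,dv).
$$
Take $V,V',V''$ from Lemmas 8 and 9. Apply (1) conditionally on $(W,W')$, then the triangle inequality, and then the induction hypothesis to the pairs $(V,V'')$ and $(V'',V')$:
$$
\begin{aligned}
\mathbf E\rho_{n+1}(W,W')&\le\mathbf E\rho_0(W,W')+\mathbf E\rho_n(V,V')\\
&\le c_2e+\mathbf E\rho_n(V,V'')+\mathbf E\rho_n(V'',V')\\
&\le c_2e+a^{n+1}(1+2c_1c_2)\,e\le a^{n+2}e. \qquad∎
\end{aligned}
$$

### 3.5 Proof of Theorem 5

For $z=(z_0,\dots,z_{n-1})\in\mathbb R^n$, let $\mu_z$ be the law of $(\xi^0,\dots,\xi^n)$, where $\xi^0$ is a Brownian motion starting from $0$ and
$$
\xi^{k+1}=\int\operatorname{sign}(z_k+\xi^k)\,d\xi^k .
$$

**Proposition 10.** *For all $z\in\mathbb R^n$,*
$$
\mathcal W(\mu_z,\mu_0)\le c_1a^n\sum_{k<n}|z_k|^{1/2}.
$$

*Proof.* Replace the coordinates of $z$ by zero one at a time, starting with $z_0$. At step $k$ we compare the parameters
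$$
(0,\dots,0,z_k,z_{k+1},\dots)\quad\text{and}\quad(0,\dots,0,0,z_{k+1},\dots).
$$
Under either law, $\xi^k$ is a Brownian motion, and $(\xi^k,\dots,\xi^0)$ has conditional law $K_k(\xi^k,\cdot)$ given $\xi^k$. The paths with index greater than $k$ are determined by $\xi^k$. They are the same functions of $\xi^{k+1}$ under the two laws.

Apply Lemma 8 with $W'=W$ and starting point $z_k$. Take $V$ as $\xi^k$ for the first law and $V'$ as $\xi^k$ for the second. In both cases $\xi^{k+1}=W$, so the paths with index greater than $k$ coincide. By (1), the distance between the two laws is at most $\mathbf E\rho_k(V,V')$.

Let $\tau$ be the first time $W$ reaches $-|z_k|$. Then $R_\tau=R'_\tau=0$, and $z_k+V=V'$ from $\tau$ on. So $V$ and $V'$ differ only on $[0,\tau]$. Proposition 6 and (7) give
$$
\mathbf E\rho_k(V,V')\le c_1a^{k+1}|z_k|^{1/2}.
$$
Summing over $k$ proves the statement. ∎

Now fix $t\in(0,1]$ and put
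$$
z_k=\beta^{(k)}_t,\qquad\xi^k_s=\beta^{(k)}_{t+s}-\beta^{(k)}_t .
$$
Given $\mathcal F_t$, the tuple $(\xi^0,\dots,\xi^n)$ has law $\mu_z$.

Let $\Delta$ be the delay map, $(\Delta w)_s=w_{(s-t)^+}$, acting on each path of a tuple. It does not increase the metric (3). Moreover,
$$
\mathbf E\|\beta^{(k)}-\Delta\xi^k\|^{1/2}=\mathbf E\sup_{s\le t}|\beta^{(k)}_s|^{1/2}=c_3t^{1/4}
$$
with an absolute constant $c_3$, and $\mathbf E|z_k|^{1/2}\le c_3t^{1/4}$. Proposition 10 therefore yields
$$
\mathbf E\,\mathcal W\big(\mathcal L(\beta^{(0)},\dots,\beta^{(n)}\mid\mathcal F_t),\ \mu_0\circ\Delta^{-1}\big)\le c_3\,(n+1+c_1na^n)\,t^{1/4}.
$$
The law $\mu_0\circ\Delta^{-1}$ is deterministic. By (1), the same bound holds for the unconditional law of $(\beta^{(0)},\dots,\beta^{(n)})$. Hence
$$
\kappa_n(t)\le2c_3\,(n+1+c_1na^n)\,t^{1/4}\le A^{n+1}t^{1/4}
$$
for a suitable absolute constant $A$. ∎

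### 3.6 Proof of Theorem 1

By Theorems 4 and 5, $S=\Theta_x\mathbf T$ is Bernoulli for $x\neq1$. It remains to compute the entropy.

Let $f_m(\beta)$ list the signs of the $m$ longest excursions of $\beta$ completed by time $1$. This vector is uniform on $\{-1,1\}^m$ and independent of $|\beta|$. Since $S\beta$ is a function of $|\beta|$, it is independent of $S\beta$ as well. So the sequence $(f_m(S^k\beta))_{k\ge0}$ is i.i.d., and the entropy of $S$ is at least $m\log2$ for every $m$. ∎

*Remark.* The assumption $x\ne1$ enters only in Subsection 3.3, where it places the observations on one side of a block at much earlier Brownian times. For $x=1$ all observations involve the same time interval, and Theorem 5 no longer separates them. By Theorem 2, to prove that $\mathbf T$ is Bernoulli it would still be enough to verify (2), with a gap much longer than the block.
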